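\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\om}{\omega}

\begin{document}

\title{\Large\bf Code-perfect groups: infinite groups and connected Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A group is code-perfect if each of its proper subgroups is a perfect code in one of its Cayley graphs. Ma, Walls, Wang and Zhou proved that a finite group is code-perfect exactly when it has no elements of order $4$. We improve this theorem in two ways. First, we show that an arbitrary group is code-perfect if and only if it is periodic and has no elements of order $4$. Second, we characterize the finite groups in which every proper subgroup is a perfect code in a \emph{connected} Cayley graph. They are the groups $G$ with no elements of order $4$ which have, for every maximal subgroup $H$, an inverse-closed generating set of size less than $[G:H]$ that avoids the core of $H$. We also show that a subgroup $H$ of a $d$-generator group $G$ of odd order, with $d$ minimal, is a perfect code in a connected Cayley graph of $G$ if and only if $[G:H]\ge 2d+1$.

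\medskip
{\em Keywords:} Perfect code; Subgroup perfect code; Connected Cayley graph; Generating transversal; Periodic group

\medskip
{\em AMS subject classifications (2020):} 05C25, 05C69, 20B15, 20F05, 94B25
\end{abstract}

\section{Introduction}

A \emph{perfect code} in a graph is an independent set of vertices which contains exactly one neighbour of each vertex outside it. In Hamming graphs these are the perfect single-error-correcting codes of classical coding theory. Their study in other highly symmetric graphs goes back to Biggs \cite{Big}.

\medskip
\textbf{Perfect codes in Cayley graphs.}~Let $G$ be a group with identity $e$, and let $S\subseteq G\setminus\{e\}$ be inverse-closed. The \emph{Cayley graph} $\Cay(G,S)$ has vertex set $G$, and $x,y$ are adjacent when $yx^{-1}\in S$. It is connected exactly when $S$ generates $G$. Following Huang, Xia and Zhou \cite{HXZ}, we call a subgroup a \emph{perfect code of $G$} if it is a perfect code in some Cayley graph of $G$.

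For finite groups this notion is well understood. Normal subgroups were treated in \cite{HXZ}. A criterion for arbitrary subgroups was found by Chen, Wang and Xia \cite{CWX} and by Zhang and Zhou \cite{ZZ}, and Zhang \cite{Zh} reduced the problem to $2$-groups. More recent work concerns vertex-transitive graphs \cite{XZZ}, maximal subgroups \cite{QSXZZ} and the number of subgroup perfect codes \cite{LLMY}.

\medskip
\textbf{Code-perfect groups.}~Ma, Walls, Wang and Zhou \cite{MWWZ} called a group \emph{code-perfect} if all its proper subgroups are perfect codes of it. Their main theorem \cite[Theorem 1.1]{MWWZ} says that a finite group is code-perfect if and only if it has no elements of order $4$.

This theorem and the criteria above assume that the group is finite. They also allow the Cayley graph to be disconnected, so that the code may be just a union of codes in smaller graphs. This cannot always be avoided. For instance, $\ZZ_3^2$ is code-perfect, but every Cayley graph in which a subgroup of order $3$ is a perfect code consists of three disjoint triangles. We call $G$ \emph{connectedly code-perfect} if every proper subgroup of $G$ is a perfect code in some connected Cayley graph of $G$.

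To obtain a connected graph, one needs an inverse-closed transversal that generates the group. Generating transversals have been studied without the inverse-closed condition. Button, Chiodo and Zeron-Medina Laris \cite{BCZ} proved that a subgroup of finite index $n$ in an $n$-generator group has a generating left transversal. Transversals which generate and are both left and right transversals were found in special cases in \cite{BCZ,CCDP}. We know of no earlier characterization in the inverse-closed case.

\medskip
\textbf{Notation and terminology.}~Groups may be infinite unless stated otherwise. A group is \emph{periodic} if all its elements have finite order. We write $d(G)$ for the least size of a generating set of $G$, and $H_G$ for the core of a subgroup $H$ in $G$. For a nontrivial finite group $G$, we write $m(G)$ for the least index of a proper subgroup.

\medskip
\textbf{Main results.}~Our first result removes the finiteness assumption from the theorem of \cite{MWWZ}.

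\begin{thm}\label{thm:all}
A group, finite or infinite, is code-perfect if and only if it is periodic and has no elements of order $4$.
\end{thm}

The principal result of the paper settles the connected version for all finite groups.

\begin{thm}\label{thm:conn}
A finite group $G$ is connectedly code-perfect if and only if both of the following hold:
\begin{itemize}
\item[{\rm (a)}] $G$ has no elements of order $4$;
\item[{\rm (b)}] for every maximal subgroup $H$ of $G$, there is an inverse-closed generating set $S$ of $G$ with $|S|<[G:H]$ and $S\cap H_G=\emptyset$.
\end{itemize}
\end{thm}

Condition (b) does not restrict how $S$ is distributed among the nontrivial cosets of $H$. In many cases it reduces to a single inequality.

\begin{cor}\label{cor:conn}
Let $G$ be a finite group of order greater than $2$ with no elements of order $4$. If $2d(G)<m(G)$, then $G$ is connectedly code-perfect. The converse holds when $G$ is solvable.
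\end{cor}

In particular, every code-perfect finite simple group is connectedly code-perfect. The converse in Corollary \ref{cor:conn} fails for nonsolvable groups. We show in Example \ref{ex} that $A_5^k$ is connectedly code-perfect exactly when $k\le 457$, whereas the inequality holds only for $k\le 19$.

It was shown in \cite[Corollary 1.2]{MWWZ} that every subgroup of a group of odd order is a perfect code. The next theorem decides, for each such subgroup, whether the graph can be taken connected.

\begin{thm}\label{thm:odd}
Let $H$ be a subgroup of finite index in a group $G$, and suppose that $G/H_G$ has odd order. Then $H$ is a perfect code in a connected Cayley graph of $G$ if and only if $[G:H]\ge 2d(G)+1$.
\end{thm}

The proofs of Theorems \ref{thm:all} and \ref{thm:odd} are elementary. The proof of Theorem \ref{thm:conn} uses Walter's theorem \cite{Wal} and a bound of Holt and Roney-Dougal \cite{HRD} that depends on the classification of finite simple groups. We have not extended Theorem \ref{thm:conn} to infinite groups, nor found an analogue of Theorem \ref{thm:odd} for $G/H_G$ of even order.

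\medskip
\textbf{Structure of the paper.}~Section \ref{sec:pre} translates the problem into the language of permutation groups. Theorems \ref{thm:all}, \ref{thm:odd} and \ref{thm:conn} are proved in Sections \ref{sec:all}, \ref{sec:odd} and \ref{sec:conn}, respectively. The last section also contains the proof of Corollary \ref{cor:conn} and the example.

\section{Preliminaries}\label{sec:pre}

Let $H\le G$. The group $G$ acts on the right on the set $\Omega$ of right cosets of $H$. We write $\om$ for the point $H$ and put $n=|\Omega|$.

An inverse-closed set $S\subseteq G$ is \emph{admissible} (for $H$) if $s\mapsto\om s$ is an injection from $S$ to $\Omega\setminus\{\om\}$. It is \emph{complete} if this map is a bijection. The points of $\Omega\setminus\{\om\}$ outside $\om S$ are \emph{vacant}. An admissible set consists of involutions and of \emph{inverse pairs} $\{g,g^{-1}\}$ with $g\ne g^{-1}$. We use the same terms for any transitive permutation group with a base point $\om$.

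The neighbours of $y$ in $\Cay(G,S)$ form the set $Sy$. So $H$ is a perfect code in this graph exactly when $S\cup\{e\}$ meets every coset $Hy^{-1}$ once. This gives the following standard fact \cite{HXZ,MWWZ}, with no need for finiteness.

\begin{lem}\label{lem:basic}
The subgroup $H$ is a perfect code in $\Cay(G,S)$ if and only if $S$ is complete.
\end{lem}

Note that a set which is admissible for a subgroup containing $H$ is also admissible for $H$.

A \emph{suborbit} is an orbit of $H$ on $\Omega\setminus\{\om\}$, and its length is a \emph{subdegree}. The suborbit \emph{paired} with $\Delta$ is $\Delta^*=\{\om g^{-1}:\om g\in\Delta\}$. For $h,h'\in H$, the element $hgh'$ maps $\om$ to $\om gh'$, and its inverse maps $\om$ to $\om g^{-1}h^{-1}$. Hence:

\begin{lem}\label{lem:pair}
If $\alpha\in\Delta$ and $\beta\in\Delta^*$, then some $g\in G$ satisfies $\om g=\alpha$ and $\om g^{-1}=\beta$.
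\end{lem}

When $n$ is finite, we put
$$
f=\sum_{\Delta\ne\Delta^*}\frac{|\Delta|}{2}+\sum_{\Delta=\Delta^*}\left\lfloor\frac{|\Delta|}{2}\right\rfloor ,
$$
where the sums run over suborbits.

\section{Proof of Theorem \ref{thm:all}}\label{sec:all}

For infinite groups, paired suborbits can have different cardinalities. This is the classical obstruction to a common system of left and right coset representatives (see Ore \cite{Ore}). It does not arise in periodic groups, and we include a proof of this.

\begin{lem}\label{lem:bal}
If $G$ is periodic, then $|\Delta|=|\Delta^*|$ for every suborbit $\Delta$.
\end{lem}

\begin{proof}
Let $\om x\in\Delta$, let $k$ be the order of $x$, and put $H_i=x^{-i}Hx^i$. Set
$$
\lambda=|\Delta|=[H_0:H_0\cap H_1],\qquad \mu=|\Delta^*|=[H_1:H_0\cap H_1].
$$
Let $D=H_0\cap\dots\cap H_{k-1}$. Since
$$
[H_0\cap\dots\cap H_i:H_0\cap\dots\cap H_{i+1}]\le[H_i:H_i\cap H_{i+1}]=\lambda,
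$$
we have $[H_0:D]\le\lambda^{k-1}$. As $x$ normalizes $D$,
$$
\lambda\,[H_0\cap H_1:D]=[H_0:D]=[H_1:D]=\mu\,[H_0\cap H_1:D].
$$
If $\lambda$ is finite, then all these indices are finite, and $\lambda=\mu$. By symmetry the same holds if $\mu$ is finite. If both are infinite, then $\mu\le\lambda^{k-1}=\lambda$, and likewise $\lambda\le\mu$.
\end{proof}

\begin{lem}\label{lem:ext}
Let $G$ be periodic with no elements of order $4$. Then every point of a self-paired suborbit is $\om t$ for some involution $t$, and every finite admissible set lies in a complete set.
\end{lem}

\begin{proof}
Let $\alpha\in\Delta=\Delta^*$. By Lemma \ref{lem:pair}, some $g$ interchanges $\om$ and $\alpha$. The order of $g$ is even, so it is $2k$ with $k$ odd. Then $t=g^k$ is an involution with $\om t=\alpha$.

Let $S$ be finite and admissible. For each vacant point in a self-paired suborbit, add to $S$ one such involution. If $\Delta\ne\Delta^*$, then $\om S$ contains equally many points of $\Delta$ and of $\Delta^*$. By Lemma \ref{lem:bal}, we can match the vacant points of $\Delta$ with those of $\Delta^*$. For each matched pair of points, add the inverse pair given by Lemma \ref{lem:pair}. The resulting set is complete.
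\end{proof}

In this construction, any two vacant points of the same self-paired suborbit may be filled by one inverse pair instead of two involutions. We use this freedom later. In particular, if $n$ is finite, an admissible set without involutions lies in a complete set with $f$ inverse pairs.

\begin{proof}[Proof of Theorem \ref{thm:all}]
Sufficiency follows from Lemma \ref{lem:basic} and Lemma \ref{lem:ext}, applied to the empty set.

Conversely, suppose that $x\in G$ has order $4$ or infinite order, and let $H=\langle x^2\rangle$. The coset $Hx\ne H$ consists of the odd powers of $x$. It is inverse-closed and contains no involution. A complete set would contain exactly one element of $Hx$, and this element would be its own inverse. So $H$ is not a perfect code of $G$.
\end{proof}

\section{Proof of Theorem \ref{thm:odd}}\label{sec:odd}

We modify a generating tuple by Nielsen moves. Step 1 below adapts the method of \cite{BCZ}, and moves similar to the one in Step 2 occur in \cite{CCDP}. Write $a(g)=\om g$ and $b(g)=\om g^{-1}$.

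\begin{lem}\label{lem:out}
Let $n$ be finite, $K\le G$ and $\Lambda=\om K$. If $\Lambda g\ne\Lambda$, then there is $g'\in KgK$ with $a(g'),b(g')\notin\Lambda$.
\end{lem}

\begin{proof}
There are $\lambda,\mu\in\Lambda$ with $\lambda g\notin\Lambda$ and $\mu g^{-1}\notin\Lambda$. Take $g'=kgk'$, where $k,k'\in K$ satisfy $\om k=\lambda$ and $\mu k'=\om$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
Let $Q=G/H_G$. Every involution of $G$ lies in $H_G$, so a complete set consists of $j=(n-1)/2$ inverse pairs. This proves necessity.

Suppose now that $d(G)\le j$. No element interchanges two points, so no suborbit is self-paired. Let $\Omega^+$ be the union of one suborbit from each pair. Then $|\Omega^+|=j$, and for $g\notin H$ exactly one of $a(g),b(g)$ lies in $\Omega^+$. For $K\le G$, the suborbits of $K$ acting on $\om K$ also fall into pairs of equal length, with one member of each pair in $\Omega^+$. Thus
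\begin{equation}\label{eq:half}
|\om K|=2\,|\om K\cap\Omega^+|+1.
\end{equation}

We consider generating tuples $(g_1,\dots,g_j)$ of $G$, repetitions and $e$ being allowed. Such a tuple still generates if we invert an entry, or multiply it on either side by words in the other entries.

\smallskip
{\bf Step 1.} There is a generating tuple with $\{a(g_1),\dots,a(g_j)\}=\Omega^+$.
\smallskip

Choose a tuple for which the points $a(g_l)$ cover as much of $\Omega^+$ as possible, and suppose that some point of $\Omega^+$ is uncovered. Then some entry $g$ can be deleted without uncovering a point. Let $K$ be generated by the other entries, so that $\Lambda=\om K$ contains all the covered points.

If $\Lambda=\Omega$, replace $g$ by $gk$, where $k\in K$ is chosen so that $a(gk)$ is an uncovered point of $\Omega^+$. If $\Lambda\ne\Omega$, then $\Lambda g\ne\Lambda$ because $G$ is transitive. Take $g'$ from Lemma \ref{lem:out}, and replace $g$ by whichever of $g',g'^{-1}$ maps $\om$ into $\Omega^+$. In both cases one more point is covered, a contradiction.

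\smallskip
{\bf Step 2.} Among the tuples from Step 1, choose one with as many distinct points $b(g_l)$ as possible.
\smallskip

If these points are all distinct, then $\{g_1^{\pm1},\dots,g_j^{\pm1}\}$ is a complete generating set, as required. So suppose that $b(g_1)=b(g_2)=\beta$, and let $K=\langle g_3,\dots,g_j\rangle$.

Assume first that $K$ is transitive. For $i=1,2$, let $O_i$ be the suborbit of $K$ containing $a(g_i)$. Exactly two points of $O_1\cup O_2$ are not of the form $a(g_l)$ with $l\ge3$. These $g_l$ lie in $K$, so at least two points of $O_1^*\cup O_2^*$ are not of the form $b(g_l)$ with $l\ge 3$. One of them, say $\gamma$, differs from $\beta$, and by symmetry we may assume $\gamma\in O_1^*$. By Lemma \ref{lem:pair} applied to $K$, there is $k\in K$ with $a(k)=a(g_1)$ and $b(k)=\gamma$. Put $g_2'=kg_1^{-1}g_2$. Then
$$
a(g_2')=\om g_2=a(g_2),\qquad b(g_2')=\beta g_1k^{-1}=\om k^{-1}=\gamma.
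$$
Replacing $g_2$ by $g_2'$ contradicts the choice of the tuple.

Hence $K$ is intransitive. By \eqref{eq:half}, $|\om K|\ge 2(j-2)+1=n-4$, so $\Omega\setminus\om K$ has two or four points. All $K$-orbits have odd length, so $K$ fixes one of these points. Then $\om K$ lies in an orbit of a point stabilizer, and $n-4\le(n-1)/2$. As $j\ge2$, we get $n\in\{5,7\}$. Also $Q$ is not regular, since $b(g_1)=b(g_2)$ while $a(g_1)\ne a(g_2)$. Therefore $n=7$ and $Q$ is the Frobenius group of order $21$.

In this case we argue directly with any generating triple. Some entry, say $g_1$, has order $3$ in $Q$. After conjugating the triple, we may assume that $\Lambda=\om\langle g_1\rangle$ has three points. Another entry, say $g_2$, does not preserve $\Lambda$, and by Lemma \ref{lem:out} we may assume $a(g_2),b(g_2)\notin\Lambda$. The images of $g_1$ and $g_2$ generate $Q$. So we can give $g_3$ any image in $Q$ by multiplying it by an element of $\langle g_1,g_2\rangle$. One point in each of the two suborbits is still vacant, and Lemma \ref{lem:pair} provides an image that fills both.
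\end{proof}

\section{Proof of Theorem \ref{thm:conn}}\label{sec:conn}

We shall construct a complete generating set in the primitive group $G/H_G$ and then lift it to $G$. The lifting uses a version of Gasch\"utz's lemma \cite{Gas} that keeps track of involutions. Its proof follows the usual counting proof of that lemma.

\begin{lem}\label{lem:lift}
Let $G$ be finite with no elements of order $4$, and let $N=H_G$. Suppose that $Q=G/N$ has a complete generating set with $i$ involutions and $j$ inverse pairs. Then $G$ has a complete generating set if one of the following holds:
\begin{itemize}
\item[{\rm (a)}] $d(G)\le j$;
\item[{\rm (b)}] all involutions of $Q$ are conjugate, and $G$ is generated by $j$ elements together with at most $i$ involutions lying outside $N$.
\end{itemize}
\end{lem}

\begin{proof}
Let the set in $Q$ be $\{u_1,\dots,u_i,y_1^{\pm1},\dots,y_j^{\pm1}\}$. Let $\mathcal U$ be the set of generating $(i+j)$-tuples of $Q$ whose $k$th entry is conjugate to $u_k$ for $k\le i$. A \emph{lift} of $\mathbf v\in\mathcal U$ is a tuple in $G$ which maps to $\mathbf v$ and whose first $i$ entries are involutions.

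Every involution of $Q$ is the image of an involution of $G$, namely of a suitable odd power of any preimage. So, by adding redundant generators, either hypothesis gives a member of $\mathcal U$ with a lift that generates $G$.

For $K\le G$ with $KN=G$, let $\varphi_K(\mathbf v)$ be the number of lifts of $\mathbf v$ that generate $K$. Since $K$ maps onto $Q$, the number of involutions of $K$ with a given image depends only on the conjugacy class of that image. Hence the number of lifts of $\mathbf v$ lying in $K$ does not depend on $\mathbf v$. This number is $\sum_L\varphi_L(\mathbf v)$, summed over all $L\le K$ with $LN=G$. By induction on $|K|$, each $\varphi_K$ is constant on $\mathcal U$.

Thus $(u_1,\dots,u_i,y_1,\dots,y_j)$ has a lift that generates $G$. Its entries and their inverses form a complete set.
\end{proof}

We say that $y$ \emph{extends} an admissible set $S$ if $\om y$ and $\om y^{-1}$ are distinct vacant points. Then $S\cup\{y,y^{-1}\}$ is admissible and has one more inverse pair.

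\begin{lem}\label{lem:rand}
Let $M$ be a transitive normal subgroup of a permutation group $Q$ of finite degree $n$. Let $g\in Q_\om$, and let $\theta$ be the proportion of $y\in Mg$ with $\om y=\om y^{-1}$.
\begin{itemize}
\item[{\rm (a)}] If $S$ is admissible, the proportion of $y\in Mg$ that extend $S$ is at least $1-\theta-2|S|/n$.
\item[{\rm (b)}] If all suborbits of $M$ have length at least $k$, then $\theta\le (n+k-1)/(kn)$.
\item[{\rm (c)}] If $M$ is regular, then $\theta$ is the proportion of $v\in M$ with $v^g=v^{-1}$.
\item[{\rm (d)}] If $Q$ is primitive and $M$ is nonabelian, then $\theta\le3/4$.
\end{itemize}
\end{lem}

\begin{proof}
For uniformly random $y\in Mg$, each of $\om y$ and $\om y^{-1}$ is uniform on $\Omega$. This gives (a).

Multiplying $y$ on the left by $M_\om$ leaves $\om y$ unchanged and moves $\om y^{-1}$ uniformly through an $M_\om$-orbit. So $\theta\le 1/n+(n-1)/(kn)$, which is (b).

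Part (c) holds because $\om(gv)^2=\om v^gv$.

For (d), suppose first that $M$ is not regular. The fixed points of $M_\om$ form a block of $Q$, so $M_\om$ fixes only $\om$, and (b) applies with $k=2$. If $M$ is regular, we use (c) and the following classical argument. Suppose that the set $I$ of elements inverted by $g$ has more than $3|M|/4$ elements. Each $v\in I$ commutes with all of $I\cap v^{-1}I$, which has more than $|M|/2$ elements. So $I$ is central and $M$ is abelian, a contradiction.
\end{proof}

We next list the published results that we need. In a finite primitive group which is neither regular nor dihedral, all subdegrees are at least $3$ \cite[Sections 8 and 18]{Wie}. A primitive group $Q\not\cong S_3$ of degree $n$ has $d(Q)\le\log_2n$ \cite[Theorem 1.1]{HRD}. A primitive group with a minimal normal subgroup $T^k$, where $T$ is nonabelian simple, has degree at least $5^k$, by the O'Nan--Scott theorem \cite[Chapter 4]{DM}.

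By \cite{Wal} (see also \cite[Corollary 1.4]{MWWZ}), a nonabelian finite simple group $T$ with no elements of order $4$ is one of those in the table below. Here $q=p^\ell$ with $p$ prime, and we regard $A_5$ as $\PSL(2,4)$.
$$
\begin{array}{l|c|c|c}
T& m(T)& r& \Out(T)\\ \hline
\PSL(2,q),\ q=2^\ell\ge4& q+1& q+1&\ZZ_\ell\\
\PSL(2,q),\ q\equiv\pm3\ (\mathrm{mod}\ 8),\ q\ge11& q+1\ (11\text{ if }q=11)&(q+1)/2&\ZZ_2\times\ZZ_\ell\\
{}^2G_2(q),\ q=3^\ell\ge27,\ \ell\text{ odd}& q^3+1& q+\sqrt{3q}+1&\ZZ_\ell\\
J_1&266&19&1
\end{array}
$$
In each of these groups all involutions are conjugate. The lists of maximal subgroups in \cite[II.8.27]{Hup}, \cite{Kle} and \cite{Atlas} give the following two facts.

\begin{itemize}
\item[(F1)] There is $x\in T$ of order $r$ which is a product of two involutions and lies in a unique maximal subgroup $D$. This subgroup is dihedral of order $2r$ or Frobenius of order $6r$, and $[T:D]\ge6$.
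\item[(F2)] The primitive actions of $T$ of degree at most $3m(T)-5$ are as follows:
\begin{itemize}
\item the natural $2$-transitive actions of $\PSL(2,q)$ and ${}^2G_2(q)$;
\item the $2$-transitive actions of $A_5$ on $6$ points and of $\PSL(2,11)$ on $11$ points;
\item $A_5$ on $10$ points, with subdegrees $3,6$;
\item $J_1$ on $266$ points, with subdegrees $11,12,110,132$.
\end{itemize}
\end{itemize}

\begin{lem}\label{lem:simple}
Let $T$ be a group in the table, acting transitively on $n>1$ points. Then $T$ has an admissible generating set consisting of two inverse pairs.
\end{lem}

\begin{proof}
Passing to a maximal subgroup containing $T_\om$, we may assume that the action is primitive. If $n=5$, take $\om=1$ and the elements $(1\,2\,3\,4\,5)$ and $(1\,3\,4)$ with their inverses.

Let $n>5$, and take $x$ and $D$ from (F1). Since $x$ has a cycle of length at least $3$, we may conjugate it so that $S=\{x,x^{-1}\}$ is admissible. If $n\ge10$, then Lemma \ref{lem:rand}(a) and (b), with $M=T$ and $k=3$, show that the proportion of elements extending $S$ is at least
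$$
1-\frac{n+2}{3n}-\frac4n=\frac{2n-14}{3n}\ge\frac15.
$$
Otherwise $n\in\{6,9\}$ and the action is $2$-transitive. The proportion is then $\frac{(n-3)(n-4)}{n(n-1)}\ge\frac15$. As $[T:D]\ge6$, some $y\notin D$ extends $S$, and $\langle x,y\rangle=T$.
\end{proof}

\begin{prop}\label{prop}
Let $Q$ be a finite primitive group of degree $n$ and even order with no elements of order $4$. Suppose that $m(Q)\ge5$ and $d(Q)<m(Q)$.
\begin{itemize}
\item[{\rm (a)}] $Q$ has a complete generating set with $f$ inverse pairs.
\item[{\rm (b)}] Suppose that $m(Q)\ge f+2$. Then all involutions of $Q$ are conjugate. If moreover $Q$ is generated by $j$ elements together with some involutions, where $2j\le n-1$, then $Q$ has a complete generating set with exactly $j$ inverse pairs.
\end{itemize}
\end{prop}

\begin{proof}
The group $Q$ is neither regular nor dihedral. So all subdegrees are at least $3$, and $f\ge(n-1)/3$. By the remark after Lemma \ref{lem:ext}, part (a) follows once we find an admissible generating set without involutions.

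We shall also use the following observation.
\begin{itemize}
\item[$(*)$] If $Q$ has a regular normal subgroup and at least two suborbits, then $m(Q)\le f+1$.
\end{itemize}
Indeed, let $k$ be the least subdegree. Then $Q_\om$ is a quotient of $Q$ and has a subgroup of index $k$. Hence $m(Q)\le k\le 2\lfloor k/2\rfloor+1\le f+1$.

Let $M$ be a minimal normal subgroup of $Q$. It is transitive, so $Q=MQ_\om$. Put $d=d(Q/M)$, and choose $g_1,\dots,g_d\in Q_\om$ generating $Q$ modulo $M$.

\smallskip
{\bf Case 1.} $M=Q$.
\smallskip

Here $Q$ is in the table, and (a) follows from Lemma \ref{lem:simple}. Assume $m(Q)\ge f+2$. Then $n\le3f+1\le3m(Q)-5$, so (F2) applies. The action of $A_5$ on $10$ points is excluded because it has $f=4$.

For $J_1$ on $266$ points, all suborbits are self-paired and $f=132$. So there are complete sets with any number $j\le132$ of inverse pairs. Each generates a transitive subgroup. This subgroup is $J_1$, because no maximal subgroup of $J_1$ has order divisible by $266$.

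In the remaining cases $Q$ is $2$-transitive. If $2j=n-1$, then $j=f$ and (a) applies, so let $2j<n-1$. Take $x$ and $D$ from (F1), and write $x=tt'$ with involutions $t,t'$. Put $S=\{x,x^{-1}\}$ if $j\ge1$, and $S=\{t,t'\}$ if $j=0$. After a conjugation, $S$ is admissible. For $j=0$, this is because $\langle t,t'\rangle$ has an orbit with at least three points, and so some point $\alpha$ has $\alpha,\alpha t,\alpha t'$ distinct.

Let $c\ge1$ be the number of involutions interchanging two given points. There are $c(n-3)$ involutions $u$ with $\om u$ vacant. The group $D$ contains at most $r+1$ involutions, and exactly $r$ if $r$ is odd. We compare these numbers.
\begin{itemize}
\item For $\PSL(2,2^\ell)$ in its natural action, $c=q-1$ and $c(n-3)=(q-1)(q-2)>q+1=r$.
\item For $A_5$ on $6$ points, $c=2$ and $c(n-3)=6>5=r$.
\item In all other cases, $n-3>r+1$.
\end{itemize}
So we can choose such a $u$ outside $D$. Then $S\cup\{u\}$ is admissible and generates $Q$. There is only one suborbit, so this set lies in a complete set with exactly $j$ inverse pairs.

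\smallskip
{\bf Case 2.} $M\ne Q$, and $M=T^k$ with $T$ nonabelian simple.
\smallskip

We claim that
\begin{equation}\label{eq:big}
n>16(d+1)\quad\text{and}\quad m(Q)\le f+1.
\end{equation}
If $k\ge2$, then $Q$ permutes the simple factors transitively, so $k\ge m(Q)\ge\max\{5,d+1\}$. As $n\ge5^k$, both inequalities hold.

Let $k=1$ and $C=C_Q(M)$. The group $Q/MC$ embeds in $\Out(T)$ and has no subgroup of index $2$. So it is cyclic of odd order $s$, where $s$ divides $\ell$ (and $s=1$ for $J_1$).

If $C=1$, then $d=1$ and $s\ge m(Q)\ge5$. Hence $n\ge q+1\ge2^s+1\ge33$ and $m(Q)\le s\le(n-1)/3\le f$.

If $C\ne1$, then $M$ and $C$ are regular, $C\cong T$ and $n=|T|$. Either $T=A_5$, $s=1$, $d=2$ and $n=60$, or else $d\le3$ and $n\ge504$. There are at least two suborbits, since $M$ has nonidentity elements of different orders. So $(*)$ applies. This proves \eqref{eq:big}, and in particular (b) is vacuous in this case.

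Let $T_1$ be a simple factor of $M$. Its conjugates under $Q_\om$ generate $M$, so $T_1$ does not fix $\om$. By Lemma \ref{lem:simple}, there is an admissible set of size $4$, without involutions, that generates $T_1$. Extend it successively by elements of $Mg_1,\dots,Mg_d$. This is possible by Lemma \ref{lem:rand}(a) and (d), since before each step $2|S|/n\le 4(d+1)/n<1/4$. The final set generates a subgroup $K$ with $KM=Q$ and $T_1\le K$. The $K$-conjugates of $T_1$ generate $M$, so $K=Q$. This proves (a).

\smallskip
{\bf Case 3.} $M$ is elementary abelian of order $n=p^\ell$.
\smallskip

Now $Q/M\cong Q_\om$ is a nontrivial irreducible subgroup of $\GL(\ell,p)$, and $g_1,\dots,g_d$ is an irredundant generating set of $Q_\om$. Also $d\le\lfloor\log_2n\rfloor$. By irreducibility, a subgroup $K$ with $KM=Q$ and $K\cap M\ne1$ is equal to $Q$.

Suppose first that $p$ is odd. Then $Q_\om$ has even order and no subgroup of index $2$ or $3$. So $n$ is neither a prime nor $9$. Thus $n\ge25$, which gives $6d<n$. No $g_l$ acts as inversion on $M$, for otherwise the other generators would generate a subgroup of index $2$ in $Q_\om$. By Lemma \ref{lem:rand}(c), $\theta\le1/3$ for each of the cosets $Mg_1,\dots,Mg_d,M$.

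Starting from the empty set, we can therefore extend successively by an element of each of these cosets, since before each step $2|S|/n\le4d/n<2/3$. The final set generates $Q$, which proves (a).

Part (b) is vacuous here. With two or more suborbits this follows from $(*)$. With one suborbit, $Q_\om$ is transitive on the $(n-1)/2$ pairs $\{v,v^{-1}\}$ in $M\setminus\{e\}$, and so $m(Q)\le(n-1)/2=f$.

Suppose now that $p=2$. If $h\in Q_\om$ were an involution, then $hv$ would have order $4$ for any $v\in M$ with $v^h\ne v$. So $Q_\om$ has odd order. By Maschke's theorem, each $g_l$ fixes a subspace of codimension at least $2$. Hence $\theta\le1/4$ for $Mg_l$.

Since $m(Q)\ge5$, we have $\ell\ge3$. If $\ell\le4$, then $d\le2$, because subgroups of odd order in $\GL(4,2)\cong A_8$ are $2$-generated. If $\ell\ge5$, then $d\le\ell$. In both cases $4(d-1)/n<3/4$. So Lemma \ref{lem:rand}(a) gives an admissible set $S$ consisting of $d$ inverse pairs that generate $Q$ modulo $M$.

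Any complete set containing $S$ generates a transitive subgroup $K$ with $KM=Q$. As $|K|$ is even and $|Q/M|$ is odd, we have $K\cap M\ne1$, and so $K=Q$. This proves (a).

Finally, if $m(Q)\ge f+2$, then $Q$ is $2$-transitive by $(*)$. The involutions of $Q$ are the nonidentity elements of $M$, and they are all conjugate. If $Q$ is generated by $j$ elements and some involutions, then $j\ge d$. So $S$ lies in a complete set with exactly $j$ inverse pairs, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conn}]
If $G$ is connectedly code-perfect, then (a) holds by Theorem \ref{thm:all}. A complete generating set for a maximal subgroup $H$ has $[G:H]-1$ elements and avoids $H$, so (b) holds too.

Conversely, assume (a) and (b). We must find a complete generating set for every proper subgroup $H$. A complete generating set for a maximal subgroup containing $H$ is admissible for $H$, and it can be completed by Lemma \ref{lem:ext}. So we may assume that $H$ is maximal. Let $Q=G/H_G$ and $n=[G:H]$, and let $S$ be the set given by (b).

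If $|Q|$ is odd, then $S$ contains no involutions. Hence $2d(G)\le|S|<n$, and Theorem \ref{thm:odd} applies.

Let $|Q|$ be even. By (b) for a subgroup of index $m(G)$, the group $G$ has an inverse-closed generating set of size less than $m(G)$. We first dispose of small values of $m(G)$.
\begin{itemize}
\item If $m(G)=2$, then $G\cong\ZZ_2$ and the result is clear.
\item If $m(G)=3$, then $G$ is cyclic or dihedral and has no subgroup of index $2$. So $|G|$ is odd, which is impossible.
\item The value $m(G)=4$ does not occur, since every transitive subgroup of $S_4$ has a subgroup of index $2$ or $3$.
\end{itemize}
So we may assume $m(G)\ge5$. We have $d(Q)\le d(G)<m(G)\le m(Q)$, and therefore Proposition \ref{prop} applies to $Q$.

If $d(G)\le f$, we are done by Proposition \ref{prop}(a) and Lemma \ref{lem:lift}(a). Otherwise $m(Q)\ge d(G)+1\ge f+2$. Let $S$ consist of $i$ involutions and $j$ inverse pairs, so that $i+2j\le n-1$. By Proposition \ref{prop}(b), all involutions of $Q$ are conjugate, and $Q$ has a complete generating set with $j$ inverse pairs and $n-1-2j\ge i$ involutions. Lemma \ref{lem:lift}(b) completes the proof.
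\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conn}]
Suppose that $2d(G)<m(G)$, and let $H$ be maximal. A generating set of size $d(G)$ contains an element $g\notin H_G$. Multiply by $g$ those generators that lie in $H_G$, and then add all inverses. The resulting set satisfies Theorem \ref{thm:conn}(b).

Conversely, let $G$ be solvable and connectedly code-perfect, and let $[G:H]=m(G)$. The primitive group $Q=G/H_G$ has a regular normal subgroup, so $Q_\om$ is a quotient of $G$. If $Q_\om\ne1$, a suborbit of length greater than $1$ gives a proper subgroup of index less than $m(G)$. Hence $Q$ has prime order $m(G)$. This prime is odd, since otherwise $G\cong\ZZ_2$. Theorem \ref{thm:odd} now gives $2d(G)<m(G)$.
\end{proof}

We finish with an example showing that generating sets of involutions cannot be ignored in Theorem \ref{thm:conn}.

\begin{ex}\label{ex}
Let $G=A_5^k$ with $k\ge1$. Then $m(G)=5$ and $G$ has no elements of order $4$. For a finitely generated group $F$, write $h(K)=|\mathrm{Hom}(F,K)|$. By the method of P.~Hall \cite{Hall}, $G$ is a quotient of $F$ if and only if $k$ is at most the number of $\mathrm{Aut}(A_5)$-classes of epimorphisms $F\to A_5$. This number is
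$$
\tfrac1{120}\bigl(h(A_5)-5h(A_4)-6h(D_{10})-10h(S_3)+20h(\ZZ_3)+60h(\ZZ_2)-60\bigr).
$$
For the free products $\ZZ*\ZZ$, $\ZZ_2*\ZZ_2*\ZZ$ and $\ZZ_2*\ZZ_2*\ZZ_2*\ZZ_2$, it equals $19$, $98$ and $457$, respectively. A group with an inverse-closed generating set of size at most $4$ is a quotient of one of these. So Theorem \ref{thm:conn}(b) forces $k\le457$.

Conversely, let $k\le457$ and let $H$ be maximal. Then $H_G$ lies in the kernel of some coordinate projection. Choose $k$ inequivalent epimorphisms $\ZZ_2*\ZZ_2*\ZZ_2*\ZZ_2\to A_5$, one for each coordinate, such that the one in this coordinate is nontrivial on all four factors. They give at most four involutions that generate $G$ and lie outside $H_G$.

Hence $A_5^k$ is connectedly code-perfect if and only if $k\le457$, whereas $2d(G)<m(G)$ holds only for $k\le19$.
\end{ex}

\end{document}
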